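\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\E{{\rm E}}
\def\P{{\rm P}}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\def\rd{{\rm d}}
\def\var{{\rm var}}
\def\bH{\mathbf{H}}
\def\ba{\mathbf{a}}
\def\bmu{\boldsymbol{\mu}}
\def\cA{\mathcal{A}_n}
\def\cM{\mathcal{M}_n}
\def\convD{\stackrel{{\rm D}}{\longrightarrow}}

\begin{document} \parskip=5pt plus1pt minus1pt \parindent=0pt
\title{Local limit theorems and exact rates of convergence for household epidemics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the final size of a stochastic epidemic among $N$ individuals living in households of a common size, in which the numbers $(X_G,X_L)$ of global and local contacts made by an infective have a general joint distribution. Ball, Britton and Neal showed that the size of a major outbreak is asymptotically normal if $\E[X_G^{2+a}]<\infty$ for some $a>0$. We strengthen their theorem in three ways. a) If only $\E[X_G^2]<\infty$, a local limit theorem holds, both uniformly and in total variation. b) The Kolmogorov distance to the normal limit is of exact order $\E[X_G^2\min(1,X_G/\sqrt N)]$, so it is $O(N^{-1/2})$ if and only if $\E[X_G^3]<\infty$. c) If $X_G$ has finite mean and infinite variance, there is no limit on the scale $\sqrt N$, and if $X_G$ is attracted to a stable law of index greater than one, the final size has a stable approximation in total variation. The proofs use the ballot theorem to bound each point probability from above, and obtain the lower bounds by comparing total masses.
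\end{abstract}

\section{Introduction}

Many infections pass more readily between people who live together than between other members of a community. Household epidemic models reflect this by giving each infective two kinds of contact, local ones with housemates and global ones with the population at large. The exact distribution of the number ultimately infected is hard to compute unless the population is small, so the size of a major outbreak is usually treated as normally distributed. It is then natural to ask when this approximation is valid, how large its error is, and whether it may be applied to the probability of one particular outcome, as it is when forming a likelihood.

A central limit theorem for the standard household model was proved by Ball {\it et al.}\ \cite{BMST}, using the embedding method of Scalia-Tomba \cite{ST85}. Multitype versions are due to Ball and Lyne \cite{BL01} and Ball and Critcher \cite{BC26}. In the standard model the numbers $X_G$ and $X_L$ of global and local contacts made by an infective are mixed-Poisson. Ball, Britton and Neal \cite{BBN} removed that restriction. Their Theorem 2.1 gives asymptotic normality for any $(X_G,X_L)$ above threshold with $\E[X_G^{2+a}]<\infty$ for some $a>0$. It asserts convergence in distribution, and the accuracy of the approximation is examined in \cite{BBN} by simulation.

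More is known when there are no local contacts. Martin-L\"of \cite{ML86} proved a central limit theorem for general contact distributions, and Comets {\it et al.}\ \cite{CDS} proved one assuming only a finite variance. Ball {\it et al.}\ \cite{BST} obtained a rate of convergence for the mean final size of the standard SIR epidemic. Point probabilities have been estimated in special cases connected with graph enumeration. The final size of the Reed--Frost epidemic is the size of a component of an Erd\H{o}s--R\'enyi graph, and local limit theorems for the giant component go back to Stepanov \cite{Step}; see also Behrisch {\it et al.}\ \cite{BCK}. Constant $X_G$ corresponds to the accessible part of a random automaton, studied by Carayol and Nicaud \cite{CN}. We know of no earlier local limit theorem, rate of normal approximation or stable limit for the final size of a household epidemic.

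The present paper gives all three for the model of \cite{BBN}. Theorem \ref{thm:llt} is a local limit theorem with an error bound, assuming only that $X_G$ has finite variance. Theorem \ref{thm:rate} gives the exact order of the error in the central limit theorem for every such $X_G$. Theorem \ref{thm:heavy} shows that finite variance is necessary and identifies the stable limits. The error is governed by the same truncated moment as for sums of independent random variables (Petrov \cite{Petrov}, Chapter V), and our lower bound adapts the leading-term method of Hall \cite{Hall}. The main difficulty is that the epidemic stops at the \emph{first} zero of a certain process, whereas Fourier analysis counts all of its zeros. We overcome this by applying the ballot theorem backwards in time.

The paper is organised as follows. Section \ref{sec:main} defines the model and states the results, and Section \ref{sec:num} compares them with the simulations in \cite{BBN}. Theorem \ref{thm:llt} is proved in Section \ref{sec:llt}, and Theorems \ref{thm:rate} and \ref{thm:heavy} in Section \ref{sec:other}. Section \ref{sec:disc} discusses what remains open. The Fourier estimates for sums over independent households are collected in Appendix \ref{app}.

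\section{Model and main results}\label{sec:main}

\subsection{The household epidemic model}\label{sec:model}

There are $n$ households, each of fixed size $h\ge2$, and $N=nh$. Individuals carry independent copies of a random vector $(X_G,X_L)$ with values in $\mathbb{Z}_+^2$. If infected, an individual makes $X_G$ global contacts, with targets drawn independently and uniformly from all $N$ individuals, and $X_L$ local contacts, with targets drawn uniformly from its $h-1$ housemates. The local targets may be drawn with replacement or, if $X_L\le h-1$, without replacement; our results cover both versions. A susceptible becomes infected when first contacted. There are $m$ initial infectives, chosen uniformly at random, where $m\ge1$ is fixed. Let $Z_n$ be the number of individuals ever infected.

The \emph{susceptibility set} of an individual consists of that individual and those housemates from whom a chain of local contacts leads to it. Let $S$ be the size of this set, and put $\nu(t)=1-\E[\re^{-tS}]$. We assume throughout that
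\[
\mu_G=\E[X_G]<\infty \qquad\mbox{and}\qquad R_*=\mu_G\E[S]>1 .
\]
As $\nu$ is bounded and strictly concave, there is a unique $\tau>0$ with $\tau=\mu_G\nu(\tau)$, and $\kappa=\mu_G\nu'(\tau)<1$. Set
\[
z=\nu(\tau),\qquad b=\frac{\nu'(\tau)}{1-\kappa}.
\]
Let $\rho$ be the extinction probability of the Galton--Watson process whose offspring variable is the number of global contacts made in a within-household epidemic started by one infective.

Consider next a single, initially susceptible household, each member of which is \emph{hit} by outside infection at the points of its own unit-rate Poisson process. Let $Y(t)$ be the number of hits in $[0,t]$, let $R(t)$ be the number of members whose susceptibility set is hit in $[0,t]$, and let $G(t)$ be the total number of global contacts of those members. When $\E[X_G^2]<\infty$, put
\begin{equation}\label{eq:sigma}
\sigma^2=\frac1h\var\bigl(R(\tau)+b[G(\tau)-Y(\tau)]\bigr).
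\end{equation}
This is the variance in \cite{BBN}, Theorem 2.1, and Appendix A of that paper explains how to compute it.

Let $d=h$ if an infective contacts all of its housemates with probability one, and $d=1$ otherwise. Thus $Z_n\in d\mathbb{Z}$, and sums and suprema over $r$ are always over $d\mathbb{Z}$. A \emph{major outbreak} is the event $\cM=\{Z_n\ge k_n\}$, where $k_n$ is any sequence with
\[
k_n/\log n\to\infty\qquad\mbox{and}\qquad\limsup_{n\to\infty}k_n/N<z .
\]

\subsection{Main results when $X_G$ has finite variance}

Write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and let
\[
q_N(r)=\frac{d}{\sigma\sqrt N}\,\varphi\left(\frac{r-Nz}{\sigma\sqrt N}\right),
\qquad
\Lambda_N=\E\left[X_G^2\min\left(1,\frac{X_G}{\sqrt N}\right)\right].
\]
If $\E[X_G^2]<\infty$ then $\Lambda_N\to0$, while $\sqrt N\Lambda_N$ increases to $\E[X_G^3]\in(0,\infty]$.

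\begin{theorem}\label{thm:llt}
Suppose that $\E[X_G^2]<\infty$. Then $0<\sigma^2<\infty$, $\P(\cM)\to1-\rho^m$, and there is a constant $C$ such that, for all large $n$,
\begin{align}
\sup_r\bigl|\P(Z_n=r\mid\cM)-q_N(r)\bigr|&\le\frac{C\Lambda_N}{\sqrt N},\label{eq:sup}\\
\sum_r\bigl|\P(Z_n=r\mid\cM)-q_N(r)\bigr|&\le C\Lambda_N.\label{eq:tv}
\end{align}
\end{theorem}

In \cite{BBN} the conditioning is on the event $\mathcal{G}_n$ that at least $\lfloor\log n\rfloor$ households are infected. By Lemma \ref{lem:minor}, $\P(\mathcal{G}_n\triangle\cM)\to0$, so the sum in \eqref{eq:tv} still tends to zero with $\mathcal{G}_n$ in place of $\cM$. Theorem \ref{thm:llt} therefore contains \cite{BBN}, Theorem 2.1. We use the higher cutoff so that minor outbreaks do not affect the rates.

The next result concerns the Kolmogorov distance
\[
D_N=\sup_{x\in\mathbb{R}}\left|\P\left(\left.\frac{Z_n-Nz}{\sigma\sqrt N}\le x\;\right|\cM\right)-\Phi(x)\right|.
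\]

\begin{theorem}\label{thm:rate}
Suppose that $\E[X_G^2]<\infty$. Then there are constants $0<c<C$ such that, for all large $n$,
\[
c\Lambda_N\le D_N\le C\Lambda_N .
\]
In particular, $D_N=O(N^{-1/2})$ if and only if $\E[X_G^3]<\infty$. For $0<a<1$, $D_N=O(N^{-a/2})$ if and only if $\P(X_G>x)=O(x^{-2-a})$ as $x\to\infty$.
\end{theorem}

Thus the distribution of $X_L$, and its dependence on $X_G$, affect the constants but never the order of the error.

\subsection{Main results when $X_G$ has infinite variance}

\begin{theorem}\label{thm:heavy}
Suppose that $\E[X_G^2]=\infty$. Then $\P(\cM)\to1-\rho^m$, and the following hold.
\begin{itemize}
\item[(a)] For every $x>0$, $\sup_{y\in\mathbb{R}}\P(|Z_n-y|\le x\sqrt N\mid\cM)\to0$ as $n\to\infty$.
\item[(b)] Suppose also that independent copies of $X_G$ satisfy
\[
\frac{X_{G,1}+\dots+X_{G,N}-N\mu_G}{a_N}\convD X_\alpha\qquad\mbox{as }N\to\infty,
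\]
where $a_N>0$ and $X_\alpha$ is a non-degenerate stable random variable with mean zero and index $\alpha\in(1,2]$. If $f$ is the density of $bz^{1/\alpha}X_\alpha$, then
\[
\sum_r\left|\P(Z_n=r\mid\cM)-\frac{d}{a_N}f\left(\frac{r-Nz}{a_N}\right)\right|\to0\qquad\mbox{as }n\to\infty .
\]
\end{itemize}
\end{theorem}

By Theorems \ref{thm:llt} and \ref{thm:heavy}(a), the size of a major outbreak has a limit in distribution on the scale $\sqrt N$, for some centring, if and only if $\E[X_G^2]<\infty$.

\section{Numerical illustration}\label{sec:num}

Table 2 of \cite{BBN} reports estimates of $D_N$, each from $10^5$ simulated major outbreaks with $k_n=0.2N$, for six distributions of $(X_G,X_L)$ with both means equal to one. All six have finite third moments, so by Theorem \ref{thm:rate}, $\sqrt N D_N$ stays bounded away from $0$ and $\infty$. Table \ref{tab} shows their estimates for $h=2$ multiplied by $\sqrt N$. Each row is fairly steady over a forty-fold range of $N$. The Monte Carlo error before scaling is of order $0.003$, so the last two columns are the least reliable. In the first row $X_L\equiv1$, so $d=2$ and only even final sizes occur.

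\begin{table}[ht]
\small
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
$(X_G,X_L)$ & $N=250$ & 500 & 1,000 & 2,000 & 5,000 & 10,000\\
\hline
Constant & 0.75 & 0.78 & 0.72 & 0.75 & 0.65 & 0.83\\
Binomial & 0.48 & 0.48 & 0.49 & 0.48 & 0.60 & 0.48\\
Poisson & 0.65 & 0.64 & 0.61 & 0.69 & 0.71 & 0.76\\
Mixed-Poisson, ${\rm Gamma}(2,2)$ & 0.74 & 0.81 & 0.87 & 0.79 & 0.81 & 1.02\\
Mixed-Poisson, ${\rm Exp}(1)$ & 1.02 & 1.08 & 1.17 & 1.07 & 1.07 & 1.10\\
Mixed-Poisson, ${\rm Gamma}(\frac12,\frac12)$ & 1.46 & 1.78 & 1.95 & 1.94 & 1.51 & 1.34\\
\hline
\end{tabular}
\end{center}
\caption{Estimates of $\sqrt N D_N$ for $h=2$, obtained by rescaling Table 2 of \cite{BBN}.}\label{tab}
\end{table}

\section{Local limit theorem proof}\label{sec:llt}

\subsection{Introduction}

In Section \ref{sec:embed} we express $Z_n$ through the first zero of a sum of independent processes, and in Section \ref{sec:minor} we deal with minor outbreaks. Section \ref{sec:zeros} counts all the zeros near $\tau$. Section \ref{sec:first} bounds from above the probability that such a zero is the first. This gives upper bounds for the point probabilities, and in Section \ref{sec:finish} we show that they are nearly attained because they sum to nearly one.

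The letters $c$ and $C$ denote positive constants, which may change from line to line and depend only on the model and the sequence $k_n$. We take $n$ large, and assume $\E[X_G^2]<\infty$ only where this is stated. Put
\[
t_0=\tau/3,\qquad I=[t_0,2\tau],\qquad J=[2t_0,2\tau],\qquad g(t)=(1-\mu_G\nu'(t))^+ .
\]
By concavity,
\begin{equation}\label{eq:drift}
\frac{t-\mu_G\nu(t)}{t-\tau}\ge c\qquad(t_0/2\le t\le2\tau,\ t\ne\tau).
\end{equation}
For a function $q$ on $d\mathbb{Z}$, let
\[
\|q\|=\sum_r|q(r)|+\sqrt n\,\sup_r|q(r)| ,
\]
so that \eqref{eq:sup} and \eqref{eq:tv} together amount to one bound in this norm.

Let $\lambda_k(x)=x^2\min(1,x/\sqrt k)$ for $x\ge0$. This function is increasing, and $\lambda_k(x+y)\le8\lambda_k(x)+8\lambda_k(y)$. Also $\Lambda_k=\E[\lambda_k(X_G)]\ge ck^{-1/2}$, and $\Lambda_N\le\Lambda_k\le\sqrt{N/k}\,\Lambda_N$ for $k\le N$.

\subsection{Embedding}\label{sec:embed}

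The construction is in the style of Sellke \cite{Sellke} and uses the ingredients of \cite{BBN}, Section 4.4. We fix the set of initial infectives. Our estimates of unconditional probabilities are uniform in this set, and so may be averaged over it.

Give each individual $j$ in advance its \emph{contact data}, namely $(X_{G,j},X_{L,j})$ and its local targets, together with an independent unit-rate Poisson process of hits. Its susceptibility set $\mathcal{S}_j$ does not depend on its own contact data, and so is independent of $X_{G,j}$. Say that $j$ is infected by time $t$ if $\mathcal{S}_j$ contains an initial infective or is hit in $[0,t]$. Let $R_\bullet(t)$ be the number of such $j$, let $G_\bullet(t)$ be the sum of their $X_{G,j}$, and let $Y_\bullet(t)$ be the total number of hits in $[0,t]$. Define
\[
Q_\bullet(t)=G_\bullet(t)-Y_\bullet(t),\qquad \bH_\bullet(t)=(R_\bullet(t),Q_\bullet(t)),\qquad T=\inf\{t\ge0:Q_\bullet(t)=0\}.
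\]
The integer-valued process $Q_\bullet$ starts at a non-negative value, has downward jumps of size one only and tends to $-\infty$, so $T<\infty$.

The recipients of successive hits are independent and uniform, so they can serve as the targets of successive global contacts, each local epidemic being completed at once. Up to time $T$, $Q_\bullet(t)$ is then the number of global contacts still waiting for a target. Hence we may take
\[
Z_n=R_\bullet(T).
\]

The process $\bH_\bullet$ is a sum of independent household contributions with values in $\mathbb{L}=d\mathbb{Z}\times\mathbb{Z}$. A household with no initial infective contributes a copy of $\bH(t)=(R(t),G(t)-Y(t))$, which has mean
\[
\bmu(t)=(\mu_1(t),\mu_2(t))=h\,(\nu(t),\ \mu_G\nu(t)-t).
\]
For household $i$, we write $Y_i(t)$ for its number of hits in $[0,t]$ and $\Xi_i$ for the sum of $X_{G,j}$ over all of its members.

\subsection{Minor outbreaks}\label{sec:minor}

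Let $\cA=\{T>t_0\}$.

\begin{lem}\label{lem:minor}
For each $t'\in(0,\tau)$ there are $c$ and $C$ such that
\begin{align}
\P(Q_\bullet(t)\le0\mbox{ for some }t\in[s,t'])&\le C\re^{-cns}\qquad(0\le s\le t'),\label{eq:early}\\
\P(T\le t',\ Y_\bullet(T)\ge k)&\le C\re^{-ck}\qquad(k\ge0).\label{eq:earlyY}
\end{align}
Moreover $\P(\cA\triangle\cM)=O(n^{-1})$, $\P(\cA\triangle\mathcal{G}_n)\to0$ and $\P(\cA)\to1-\rho^m$.
\end{lem}

\begin{proof}
Define $a>1$ by $a^4=\mu_G\nu(t')/t'$, so that $\E[G(s)]\ge a^4hs$ for $s\le t'$. In a single household $G(s)\le\Xi\,1_{\{Y(s)>0\}}$, with $\Xi$ independent of $Y(s)$. As $\re^{-x}-1+x$ increases on $[0,\infty)$,
\[
\E[\re^{-\theta G(s)}]\le1-\theta a^4hs+hs\,\E[\re^{-\theta\Xi}-1+\theta\Xi].
\]
The last expectation is $o(\theta)$ as $\theta\downarrow0$. So for a small fixed $\theta>0$, the right-hand side is at most $\exp(-\theta a^3hs)$ for all $s\le t'$. Initial infectives only increase $G_\bullet$, so Chernoff's bound gives
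\[
\P(G_\bullet(s)\le a^2Ns)+\P(Y_\bullet(as)\ge a^2Ns)\le2\re^{-cns}.
\]
Outside these two events, $Q_\bullet>0$ on $[s,as]$. Summing over $s,as,a^2s,\dots$ proves \eqref{eq:early} when $ns\ge1$, and it is trivial otherwise. For \eqref{eq:earlyY}, take $s=k/(2N)$ and bound the probability by $\P(Y_\bullet(s)\ge k)+\P(s\le T\le t')$.

At most $m+Y_\bullet(T)$ households are infected. So \eqref{eq:earlyY} gives $\P(\cM\setminus\cA)\le C\re^{-ck_n}=O(n^{-1})$ and $\P(\mathcal{G}_n\setminus\cA)\to0$. Now choose $z'$ and $t'\in(t_0,\tau)$ with $\limsup k_n/N<z'<\nu(t')$. Both $\cA\setminus\cM$ and $\cA\setminus\mathcal{G}_n$ lie in $\{t_0<T\le t'\}\cup\{R_\bullet(t')<Nz'\}$, whose probability is exponentially small by \eqref{eq:early} and Hoeffding's inequality. Finally, $\P(\mathcal{G}_n)\to1-\rho^m$ by the branching process coupling in \cite{BBN}, Section 4.3, which uses no moment condition.
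\end{proof}

\subsection{Counting the zeros}\label{sec:zeros}

Let $p_{k,t}$ be the mass function of the sum of $k$ independent copies of $\bH(t)$. The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:fourier}
Suppose that $\E[X_G^2]<\infty$. The covariance matrix $\Sigma(t)$ of $\bH(t)$ is positive definite and smooth in $t\in I$. Let $\varphi_t$ be the ${\rm N}(0,\Sigma(t))$ density. For $t\in I$, $y\in\mathbb{L}$ and all large $k$,
\[
|kp_{k,t}(y)-d\varphi_t(x)|\le C\Lambda_k\frac{\re^{-|x_1|}}{1+x_2^2},\qquad\mbox{where }x=(x_1,x_2)=\frac{y-k\bmu(t)}{\sqrt k}.
\]
\end{lem}

In particular $0<\sigma^2<\infty$. Also, $\varphi_t(x)$ and its first derivatives in $t$ and $x$ are bounded by $C\re^{-c|x|^2}$.

We need to allow for a few atypical households and a short delay. A \emph{perturbation} is a triple $(v,s,\ba)$, where $v$ is an integer in $[0,n/2]$, $s\in[0,t_0]$, and $\ba:J\to\mathbb{L}$ is a step function whose first coordinate lies in $[0,hv]$. Its \emph{size} is $M=v+ns+\sup|\ba|$. Let
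\[
\Gamma(r;v,s,\ba)=N\int_Jg(t)\,p_{n-v,\,t-s}\bigl((r,0)-\ba(t)\bigr)\,\rd t .
\]

\begin{lem}\label{lem:occ}
If $\E[X_G^2]<\infty$, then $\|\Gamma(\cdot\,;v,s,\ba)-q_N\|\le C(\Lambda_N+M/\sqrt n)$ for every perturbation.
\end{lem}

\begin{proof}
Put $k=n-v$ and replace $t$ by $t+s$. Then $t$ ranges over a subinterval of $I$ containing $[2\tau/3,5\tau/3]$. With $u=\sqrt k(t-\tau)$ and $y=(r,0)-\ba(t+s)$,
\begin{equation}\label{eq:Gamma}
\Gamma(r;v,s,\ba)=\frac{N}{k^{3/2}}\int g(t+s)\,kp_{k,t}(y)\,\rd u .
\end{equation}
Let $\beta=(r-khz)/\sqrt k$ and $\delta=M/\sqrt k$, and define
\[
x=\frac{y-k\bmu(t)}{\sqrt k},\qquad x'=\frac{(r,0)-k\bmu(t)}{\sqrt k},\qquad x''=\bigl(\beta-h\nu'(\tau)u,\ h(1-\kappa)u\bigr).
\]
Then $|x-x'|\le\delta$ and $|x'-x''|\le Cu^2/\sqrt n$. By \eqref{eq:drift}, $x_2'$ and $x_2''$ have the sign of $u$ and modulus at least $c|u|$. Hence $|x_2|\ge c|u|-\delta$.

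Any convex combination $w$ of these three points has $w_1-r/\sqrt k$ and $w_2$ free of $r$, so $\|\re^{-|w_1|}\|\le C\sqrt n$. An error of at most $\re^{-|w_1|}\epsilon(u)$ in the integrand of \eqref{eq:Gamma} therefore costs at most $C\int\epsilon(u)\,\rd u$ in norm. We make four changes in turn.
\begin{itemize}
\item[(i)] Replace $kp_{k,t}(y)$ by $d\varphi_t(x)$. By Lemma \ref{lem:fourier}, the cost is at most
\[
C\Lambda_N\int(1+x_2^2)^{-1}\rd u\le C\Lambda_N(1+\delta).
\]
\item[(ii)] Replace $x$ by $x'$. The cost is at most $C\delta$. For $\delta\le1$ this follows by integrating the gradient along the segment from $x$ to $x'$, and for $\delta>1$ by bounding each of the two terms by $C(1+\delta)$.
\item[(iii)] Replace $g(t+s)\varphi_t(x')$ by $(1-\kappa)\varphi_\tau(x'')$. As $g$ is Lipschitz and $g(\tau)=1-\kappa$, the cost is at most
\[
C\int\left(s+\frac{|u|+u^2}{\sqrt n}\right)\re^{-cu^2}\rd u\le\frac{C(1+M)}{\sqrt n}.
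\]
\item[(iv)] Extend the integral to all $u\in\mathbb{R}$. The cost is $O(\re^{-cn})$.
\end{itemize}
On substituting $w=h(1-\kappa)u$, what remains is
\begin{equation}\label{eq:slice}
\frac{nd}{k^{3/2}}\int_{\mathbb{R}}\varphi_\tau(\beta-bw,w)\,\rd w=\frac nk\,q_{kh}(r),
\end{equation}
since by \eqref{eq:sigma} the integral is the ${\rm N}(0,h\sigma^2)$ density at $\beta$. Finally, $\|\partial q_L/\partial L\|\le C/\sqrt n$ for real $L\in[N/2,N]$, so $\|(n/k)q_{kh}-q_N\|\le Cv/\sqrt n$.
\end{proof}

Note for later use that every step except (i) costs at most $C(1+M)/\sqrt n$. For an event $A$, define
\[
\Gamma_A(r)=N\int_Jg(t)\,\P(A,\ \bH_\bullet(t)=(r,0))\,\rd t .
\]
We write $\Omega$ for the sure event.

\begin{lem}\label{lem:restart}
Let $A=\Omega$ or $A=\cA^c$. There is a random triple $(v,s,\ba)$, defined on $A$, which is a perturbation when $v\le n/2$ and satisfies $\E[M;A]\le C$, $\P(A,\,v>n/2)\le C\re^{-cn}$ and
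\[
\bigl\|\Gamma_A-\E[\Gamma(\cdot\,;v,s,\ba);\,A,\,v\le n/2]\bigr\|\le C\re^{-cn}.
\]
\end{lem}

\begin{proof}
Take $s=0$ if $A=\Omega$, and $s=T$ if $A=\cA^c$. Let $\mathcal{V}$ be the set of households infected by time $s$, let $v=|\mathcal{V}|$, and let $\ba(t)$ be the contribution of $\mathcal{V}$ to $\bH_\bullet(t)$.

Condition on $\mathcal{V}$ and on all the contact data and hits, past and future, of its households. This determines $s$ and $\ba$. The only information it gives about the other households is that they have no hit in $[0,s]$. Their contributions at time $t$ are therefore independent copies of $\bH(t-s)$. Since $v\le m+Y_\bullet(s)$, everything except the bound on $\E[M;A]$ now follows from \eqref{eq:earlyY}.

We have
\[
M\le ns+C\sum_{i\in\mathcal{V}}\bigl(1+\Xi_i+Y_i(2\tau)\bigr),
\]
which settles the case $A=\Omega$. Let $A=\cA^c$. The $X_{G,j}$ of the individuals infected by time $T$ sum to $Y_\bullet(T)$. For each $j$, the event that $T\le t_0$, that $j$ is uninfected at $T$ and that its household lies in $\mathcal{V}$ is unaffected by changing $X_{G,j}$, and so is independent of $X_{G,j}$. The hits after $T$ are independent of the past. Hence
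\[
\E[M;A]\le C\,\E[1+nT+Y_\bullet(T);\,T\le t_0],
\]
which is bounded by \eqref{eq:early} and \eqref{eq:earlyY}.
\end{proof}

Since $\Gamma_{\cA}=\Gamma_\Omega-\Gamma_{\cA^c}$, Lemmas \ref{lem:occ} and \ref{lem:restart} show that, when $\E[X_G^2]<\infty$,
\begin{equation}\label{eq:GammaA}
\|\Gamma_A-\P(A)q_N\|\le C\Lambda_N\qquad(A=\Omega,\ \cA).
\end{equation}

\subsection{The first zero}\label{sec:first}

From now on $A$ is $\Omega$ or $\cA$. Let $T'=\inf\{t\ge t_0:Q_\bullet(t)\le0\}$, so that $T'=T$ on $\cA$.

Fix $t\in J$. Call the hits in $(t_0,t]$ \emph{late}, and let their times be $\gamma_1>\gamma_2>\dots>\gamma_K$. Let $\omega_i$ be the sum of $X_{G,j}$ over those $j$ for which $\mathcal{S}_j$ contains no initial infective and the hit at $\gamma_i$ is the only hit on $\mathcal{S}_j$ in $[0,t]$. Put $W=\omega_1+\dots+\omega_K$. The individuals counted in $\omega_i$ become infected exactly at time $\gamma_i$, so
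\[
\omega_1+\dots+\omega_i\le G_\bullet(t)-G_\bullet(\gamma_i-).
\]
Consequently $B_t'\subseteq B_t$, where
\begin{align*}
B_t'&=\{K\ge1,\ G_\bullet(t)-G_\bullet(\gamma_i-)<i\mbox{ for }i=1,\dots,K\},\\
B_t&=\{K\ge1,\ \omega_1+\dots+\omega_i<i\mbox{ for }i=1,\dots,K\}.
\end{align*}
Thus $P_A\le U_A$, where
\begin{align*}
P_A(r)&=N\int_J\P(A,\,B_t',\,\bH_\bullet(t)=(r,0))\,\rd t,\\
U_A(r)&=N\int_J\P(A,\,B_t,\,\bH_\bullet(t)=(r,0))\,\rd t.
\end{align*}

We first identify $P_A$. As $Q_\bullet(\gamma_i-)=Q_\bullet(t)+i-[G_\bullet(t)-G_\bullet(\gamma_i-)]$,
\[
B_t'\cap\{Q_\bullet(t)=0\}=\{t_0<T'\le t\mbox{ and there is no hit in }(T',t]\}.
\]
By the strong Markov property of the hits,
\[
P_A(r)=\E\left[\int_J N\re^{-N(t-T')}1_{\{t\ge T'\}}\,\rd t;\ A,\ T'>t_0,\ R_\bullet(T')=r\right].
\]
The inner integral is at most $1$, and it is at least $1-\re^{-N\tau/2}$ if $2t_0\le T'\le3\tau/2$. By \eqref{eq:early}, it follows that
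\begin{equation}\label{eq:PA}
\sum_r\bigl|\P(A,\,R_\bullet(T')=r)-P_A(r)\bigr|\le\epsilon_n:=C\re^{-cn}+\P(Q_\bullet(3\tau/2)>0).
\end{equation}
Here $\epsilon_n\to0$ by the law of large numbers. If $\E[X_G^2]<\infty$, Chebyshev's inequality gives $\epsilon_n=O(n^{-1})$.

To evaluate $U_A$ we use the ballot theorem (Tak\'acs \cite{Takacs}, Chapter 1). It states that if $\omega_1,\dots,\omega_K$ are exchangeable non-negative integer random variables with fixed sum $W$, then
\[
\P(\omega_1+\dots+\omega_i<i\mbox{ for }i=1,\dots,K)=(1-W/K)^+.
\]
Condition on all contact data, on the hits up to time $t_0$, and on the number of late hits received by each individual. This determines $A$, $\bH_\bullet(t)$, $K$ and $W$. The recipients of the late hits occur in uniformly random order, and $\omega_i$ is a fixed function of the $i$th recipient. So the theorem applies, and
\[
U_A(r)=N\int_J\E[(1-W/K)^+;\ A,\ \bH_\bullet(t)=(r,0)]\,\rd t ,
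\]
where $(1-W/K)^+$ is read as $0$ if $K=0$.

Next we separate the households involved in the ballot theorem from the rest. Call a household \emph{active} if it contains an initial infective or receives a late hit. Let $\mathcal{H}_t$ be the $\sigma$-field generated by the set of active households and their contact data and hits. Put
\begin{gather*}
\pi_t(r)=\P(\bH_\bullet(t)=(r,0)\mid\mathcal{H}_t),\qquad (\hat R,\hat Q)=\E[\bH_\bullet(t)\mid\mathcal{H}_t],\\
F_t=|(1-W/K)^+-g(t)|.
\end{gather*}
Since $B_t$, $B_t'$ and $F_t$ are $\mathcal{H}_t$-measurable,
\begin{align}
|U_A(r)-\Gamma_A(r)|&\le N\int_J\E[F_t\,\pi_t(r)]\,\rd t,\label{eq:UG}\\
0\le U_A(r)-P_A(r)\le U_\Omega(r)-P_\Omega(r)&=N\int_J\E[\pi_t(r);\,B_t\setminus B_t']\,\rd t.\label{eq:UP}
\end{align}

Given $\mathcal{H}_t$, the inactive households contribute independent copies of $\bH(t_0)$. If there are $k$ of them, then
\begin{equation}\label{eq:pi}
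\pi_t(r)=p_{k,t_0}(y),\qquad\mbox{where }y-k\bmu(t_0)=(r-\hat R,\,-\hat Q).
\end{equation}
The number $k$ is binomial, and with $c_0=\re^{-2h\tau}$ we have $\P(k<c_0n)\le C\re^{-cn}$. That event contributes $O(\re^{-cn})$ in norm to the integrals above, and we disregard it from now on.

Each of $\hat R$, $\hat Q$, $W$ and $K$ is a sum of $n$ independent household terms. The $i$th term has modulus at most $C(1+\Xi_i+Y_i(2\tau))$, and the terms of $\hat R$ lie in $[0,h]$. The probability that $\mathcal{S}_j$ is hit exactly once in $[0,t]$, and that this hit is late, is $\E[(t-t_0)S\re^{-tS}]=(t-t_0)\nu'(t)$. So, uniformly in $t\in J$,
\begin{equation}\label{eq:means}
\begin{aligned}
\E[\hat R]&=N\nu(t)+O(1),&\qquad\E[\hat Q]&=N(\mu_G\nu(t)-t)+O(1),\\
\E[K]&=N(t-t_0),&\E[W]&=\mu_G\nu'(t)\E[K]+O(1).
\end{aligned}
\end{equation}
Treating the cases $K\ge\E[K]/2$ and $K<\E[K]/2$ separately, we obtain
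\begin{equation}\label{eq:F}
F_t\le C\min\left(1,\ \frac{1+|W-\E[W]|+|K-\E[K]|}{n}\right).
\end{equation}

\begin{lem}\label{lem:smooth}
Suppose that $\E[X_G^2]<\infty$, and let $\Theta_t=n^{-1/2}(1+\hat Q^2/n)^{-1}$. Then
\begin{gather}
\|\pi_t\|\le C\Theta_t,\qquad \sqrt n\sup_r\pi_t(r)\le C\sum_r\pi_t(r)+C\Lambda_N\Theta_t,\label{eq:smooth}\\
N\int_J\E[\Theta_t]\,\rd t\le C,\qquad N\int_J\E[F_t\Theta_t]\,\rd t\le C\Lambda_N.\label{eq:Theta}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{eq:pi} and Lemma \ref{lem:fourier}, $\pi_t$ is the sum of a Gaussian term $\pi_t^0$, with $\|\pi_t^0\|\le C\Theta_t$, and a remainder of norm at most $C\Lambda_N\Theta_t$. As a function of $r$, $\pi_t^0$ is a multiple of a normal density with standard deviation of order $\sqrt n$. Hence $\sqrt n\sup_r\pi_t^0(r)\le C\sum_r\pi_t^0(r)$, and \eqref{eq:smooth} follows.

Let $u=\sqrt n(t-\tau)$ and $\Delta=n^{-1/2}|(\hat Q,W,K)-\E[(\hat Q,W,K)]|$. By \eqref{eq:drift} and \eqref{eq:means}, $1+u^2\le C(1+\hat Q^2/n)(1+\Delta^2)$. With \eqref{eq:F}, this gives
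\[
\Theta_t\le\frac{C(1+\Delta^2)}{\sqrt n(1+u^2)},\qquad F_t\Theta_t\le\frac{C\lambda_n(1+\Delta)}{\sqrt n(1+u^2)}.
\]
Now $\E[\Delta^2]\le C$ and $N\,\rd t=h\sqrt n\,\rd u$, so it remains to show that $\E[\lambda_n(1+\Delta)]\le C\Lambda_N$.

Let $\xi_i$ be the term of household $i$ in $(\hat Q,W,K)$, so that $\E[\lambda_n(|\xi_i|)]\le C\Lambda_N$. Split $\xi_i$ into $\xi_i1_{\{|\xi_i|\le\sqrt n\}}$ and $\xi_i1_{\{|\xi_i|>\sqrt n\}}$, and centre both parts. Correspondingly $\Delta\le\Delta'+\Delta''$. The first parts have second moments at most $C$ and fourth moments at most $Cn$, so $\E[\Delta'^4]\le C$. Also $\E[\Delta''^2]\le\max_i\E[\lambda_n(|\xi_i|)]\le C\Lambda_N$. Therefore
\[
\E[\lambda_n(1+\Delta)]\le8n^{-1/2}\E[(1+\Delta')^3]+8\E[\Delta''^2]\le C\Lambda_N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:llt}}\label{sec:finish}

By \eqref{eq:UG} and Lemma \ref{lem:smooth}, $\|U_A-\Gamma_A\|\le C\Lambda_N$. With \eqref{eq:GammaA}, this gives
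\begin{equation}\label{eq:U}
\|U_A-\P(A)q_N\|\le C\Lambda_N\qquad(A=\Omega,\ \cA).
\end{equation}
We now compare total masses. Since $\sum_rq_N(r)=1+O(n^{-1/2})$, \eqref{eq:U} gives $\sum_rU_\Omega(r)\le1+C\Lambda_N$. On the other hand $\sum_rP_\Omega(r)\ge1-C/n$ by \eqref{eq:PA}. So the non-negative function $U_\Omega-P_\Omega$ has sum at most $C\Lambda_N$.

Inserting the second inequality of \eqref{eq:smooth} in \eqref{eq:UP}, and using \eqref{eq:Theta},
\[
\sqrt n\sup_r\,[U_\Omega(r)-P_\Omega(r)]\le C\sum_r[U_\Omega(r)-P_\Omega(r)]+C\Lambda_N\,N\int_J\E[\Theta_t]\,\rd t\le C\Lambda_N.
\]
Thus $\|U_{\cA}-P_{\cA}\|\le\|U_\Omega-P_\Omega\|\le C\Lambda_N$.

By \eqref{eq:PA} and Lemma \ref{lem:minor}, the functions $P_{\cA}$ and $\P(\cM,\,Z_n=\cdot)$ differ by $O(n^{-1})$ in $\ell^1$, and hence by $O(n^{-1/2})$ in norm. Combining these bounds with \eqref{eq:U} and Lemma \ref{lem:minor},
\[
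\|\P(\cM,\,Z_n=\cdot)-\P(\cM)q_N\|\le C\Lambda_N .
\]
The theorem follows, since $\P(\cM)\to1-\rho^m>0$.\qed

\section{Proofs of Theorems \ref{thm:rate} and \ref{thm:heavy}}\label{sec:other}

Both proofs use the following observation. By Hoeffding's lemma and \eqref{eq:means},
\[
\E\bigl[\re^{-2|r-\hat R|/\sqrt n}\bigr]\le C\re^{-2|r-N\nu(t)|/\sqrt n}.
\]
Also $\nu'\ge c$ on $J$. Suppose that $\pi_t(r)\le\pi^*\re^{-|r-\hat R|/\sqrt n}$ for all $r$ and $t$ whenever $k\ge c_0n$, where $\pi^*$ is non-random. Then the definition of $P_A$, \eqref{eq:UG} and the Cauchy--Schwarz inequality give, up to exponentially small terms,
\begin{equation}\label{eq:pistar}
\sup_rP_A(r)\le C\sqrt n\,\pi^*,\qquad \sup_r|U_A(r)-\Gamma_A(r)|\le C\sqrt n\,\pi^*\sup_{t\in J}\E[F_t^2]^{1/2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}}

The upper bound follows from \eqref{eq:tv}, because partial sums of $q_N$ are within $O(N^{-1/2})$ of the corresponding values of $\Phi$. The two equivalences follow from the two-sided bound. Indeed, $\sqrt N\Lambda_N\uparrow\E[X_G^3]$ and $\Lambda_N\ge N\P(X_G>\sqrt N)$, while $\P(X_G>x)=O(x^{-2-a})$ implies $\Lambda_N=O(N^{-a/2})$ on integrating by parts.

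As $Z_n$ is an integer, the distribution function in $D_N$ is constant on an interval of length $1/(\sigma\sqrt N)$ containing $0$. So $D_N\ge cN^{-1/2}$, which is the lower bound when $\E[X_G^3]<\infty$. We therefore assume that $\E[X_G^3]=\infty$, so that
\[
n^{-1/2}=o(\Lambda_N).
\]

For a smooth function $q$ and $y\ge0$, write
\begin{align*}
\mathcal{T}_yq(x)&=q(x-y)-q(x)+yq'(x)-\tfrac12y^2q''(x)\\
&=\int_0^y(y-w)[q''(x-w)-q''(x)]\,\rd w .
\end{align*}
Let $\mathcal{T}_y$ act on $\varphi_t$ through its second argument, and define
\[
\ell_{k,t}(x)=kh\nu(t)\,\E[\mathcal{T}_{X_G/\sqrt k}\,\varphi_t(x)],\qquad L_N(x)=Nz\,\E[\mathcal{T}_V\Phi(x)],\qquad V=\frac{bX_G}{\sigma\sqrt N}.
\]
The integral form of $\mathcal{T}_y$ shows that $|\ell_{k,t}(x)|\le C\Lambda_k\re^{-cx_1^2}$ and $|L_N'|+|L_N''|\le C\Lambda_N$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:leading}
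In the setting of Lemma \ref{lem:fourier}, uniformly in $t$ and $y$,
\[
kp_{k,t}(y)=d\varphi_t(x)+d\ell_{k,t}(x)+O(\Lambda_k^2+k^{-1/2}).
\]
The first derivatives of $\ell_{k,t}(x)$ with respect to $t$, $x$ and $\log k$ are uniformly $O(\Lambda_k)$.
\end{lem}

Put $\bar r=(r-Nz)/(\sigma\sqrt N)$. We claim that, uniformly for bounded $\bar r$ and perturbations of bounded size,
\begin{equation}\label{eq:refined}
\Gamma(r;v,s,\ba)=\frac{d}{\sigma\sqrt N}\bigl[\varphi(\bar r)+L_N'(\bar r)+o(\Lambda_N)\bigr].
\end{equation}
In the proof of Lemma \ref{lem:occ}, every step except (i) now costs $o(\Lambda_N)$ in norm. The error made in step (i) is
\[
\frac{N}{k^{3/2}}\int g(t+s)\,[kp_{k,t}(y)-d\varphi_t(x)]\,\rd u .
\]
By Lemma \ref{lem:fourier}, the integrand has modulus at most $C\Lambda_N/(1+u^2)$. By Lemma \ref{lem:leading}, uniformly for bounded $u$, it equals
\[
(1-\kappa)\,d\,\ell_{n,\tau}\bigl(\sigma\sqrt h\,\bar r-bw,\ w\bigr)+o(\Lambda_N),\qquad\mbox{where }w=h(1-\kappa)u .
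\]
As $b>0$, the first term here has modulus at most $C\Lambda_N\re^{-cu^2}$. So the error in step (i) is
\[
\frac{d}{\sqrt n}\left[\int_{\mathbb{R}}\ell_{n,\tau}\bigl(\sigma\sqrt h\,\bar r-bw,\ w\bigr)\,\rd w+o(\Lambda_N)\right].
\]
As in \eqref{eq:slice}, $\int\varphi_\tau(\beta-bw,w-a)\,\rd w$ is the ${\rm N}(0,h\sigma^2)$ density at $\beta-ba$, for every real $a$. Using this identity and its first two derivatives at $a=0$, the last integral equals $L_N'(\bar r)/(\sigma\sqrt h)$. This proves \eqref{eq:refined}.

Now average over the random perturbations of Lemma \ref{lem:restart}. By Lemma \ref{lem:occ} and Markov's inequality, those with $M>M_0$ contribute an error of at most $C(\Lambda_N/M_0+n^{-1/2})/\sqrt n$, and $M_0$ is arbitrary. So \eqref{eq:refined} holds with $\Gamma_{\cA}(r)/\P(\cA)$ on the left.

In \eqref{eq:pistar} we may take $\pi^*=C/n$, and $\E[F_t^2]\le C/n$ by \eqref{eq:F}. Thus $P_{\cA}\le U_{\cA}\le\Gamma_{\cA}+C/n$. By \eqref{eq:PA} and Lemma \ref{lem:minor}, it follows that, uniformly for bounded $\bar r$,
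\[
\P(Z_n=r\mid\cM)\le\frac{d}{\sigma\sqrt N}\bigl[\varphi(\bar r)+L_N'(\bar r)+o(\Lambda_N)\bigr].
\]
Summing over $\frac12<\bar r\le x_*$, for any fixed $x_*\ge2$, gives
\begin{equation}\label{eq:lower}
2D_N\ge L_N(\tfrac12)-L_N(x_*)-o(\Lambda_N).
\end{equation}

The function $\Phi''(x)=-x\varphi(x)$ has a strictly negative derivative on $[0,\frac12]$ and is non-negative for $x\le0$. So $\Phi''(\frac12-w)-\Phi''(\frac12)\ge c\min(1,w)$ for $w\ge0$. Therefore $\mathcal{T}_y\Phi(\frac12)\ge cy^2\min(1,y)$, and $L_N(\frac12)\ge c\Lambda_N$.

On the other hand,
\[
\sup_{y>0}\frac{|\mathcal{T}_y\Phi(x_*)|}{y^2\min(1,y)}\to0\qquad\mbox{as }x_*\to\infty .
\]
For $y\le x_*/2$ this follows from the integral form, as $\Phi''$ and $\Phi'''$ vanish at infinity. For $y>x_*/2$ the ratio is at most $4/x_*^2+2\varphi(x_*)/x_*+x_*\varphi(x_*)$. So we can fix $x_*$ with $|L_N(x_*)|\le\frac12L_N(\frac12)$ for all $N$, and \eqref{eq:lower} gives $D_N\ge c\Lambda_N$.\qed

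\subsection{Proof of Theorem \ref{thm:heavy}}

The limit of $\P(\cM)$ is given by Lemma \ref{lem:minor}. Let $\phi_G$ be the characteristic function of $X_G$. Under the hypotheses of (b) we use the following standard facts (Ibragimov and Linnik \cite{IL}, Chapter 2): $a_N/\sqrt N\to\infty$ and $a_N/N\to0$; the function $1-|\phi_G(\theta)|$ is regularly varying at $0$ with index $\alpha$; and $\Psi(\theta)=\log\E[\re^{\ri\theta X_\alpha}]$ satisfies $s\Psi(\theta)=\Psi(s^{1/\alpha}\theta)$ for $s>0$. Since $N|\phi_G(\theta/a_N)-1|^2=O(N/a_N^2)\to0$, the assumed convergence gives
\begin{equation}\label{eq:Psi}
N\,\E\bigl[\re^{\ri\theta X_G/a_N}-1-\ri\theta X_G/a_N\bigr]\to\Psi(\theta).
\end{equation}
The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem:stable}
Suppose that $\E[X_G^2]=\infty$, and let $x_1=(y_1-k\mu_1(t))/\sqrt k$. The following hold uniformly in $t\in I$ and $y\in\mathbb{L}$.
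\begin{itemize}
\item[(a)] $k\,p_{k,t}(y)\,\re^{|x_1|}\to0$ as $k\to\infty$.
\item[(b)] Under the hypotheses of Theorem \ref{thm:heavy}(b), $\sqrt k\,a_Np_{k,t}(y)\le C\re^{-|x_1|}$ for $c_0n\le k\le n$. If also $k/n\to1$, then
\[
\sqrt k\,a_N\,p_{k,t}(y)=d\,\varphi^R_t(x_1)\,f_t\left(\frac{y_2-k\mu_2(t)}{a_N}\right)+o(1),
\]
where $\varphi_t^R$ is the ${\rm N}(0,\var(R(t)))$ density and $f_t$ is the density of $\nu(t)^{1/\alpha}X_\alpha$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:heavy}(a)]
By \eqref{eq:pi} and Lemma \ref{lem:stable}(a), we may take $\pi^*=o(n^{-1})$ in \eqref{eq:pistar}. So $\sup_rP_{\cA}(r)=o(n^{-1/2})$. Sum this over $|r-y|\le x\sqrt N$, and use \eqref{eq:PA} and Lemma \ref{lem:minor}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heavy}(b)]
Write $r=Nz+xa_N$, and consider first bounded $x$ and a perturbation of bounded size. Put $k=n-v$, replace $t$ by $t+s$ as before, define $t_r$ by $kh\nu(t_r)=r$, and let $u=\sqrt k(t-t_r)$. Then
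\[
a_N\Gamma(r;v,s,\ba)=\frac Nk\int g(t+s)\,\sqrt k\,a_N\,p_{k,t}(y)\,\rd u,\qquad y=(r,0)-\ba(t+s).
\]
By Lemma \ref{lem:stable}(b), the integrand is at most $C\re^{-c|u|}$. Since $t_r-\tau=(x+o(1))a_N/(N\nu'(\tau))$, we have for bounded $u$ that
\[
x_1=-h\nu'(\tau)u+o(1),\qquad\frac{y_2-k\mu_2(t)}{a_N}=\frac xb+o(1).
\]
Hence, uniformly,
\[
a_N\Gamma(r;v,s,\ba)=\frac db\,f_\tau(x/b)+o(1)=d\,f(x)+o(1).
\]
For an arbitrary perturbation, $|x_1|\ge(|r-kh\nu(t)|-hv)/\sqrt k$, so $a_N\Gamma\le C(1+M/\sqrt n)$. Lemma \ref{lem:restart} therefore gives $a_N\Gamma_{\cA}(r)=\P(\cA)\,d\,f(x)+o(1)$.

In \eqref{eq:pistar} we may take $\pi^*=C/(\sqrt n\,a_N)$. The household terms of $W$ and $K$ are uniformly integrable over $t\in J$, so $\sup_t\E[F_t^2]\to0$ by \eqref{eq:F} and the weak law of large numbers. Thus, uniformly for bounded $x$,
\begin{equation}\label{eq:stableup}
a_NP_{\cA}(r)\le a_NU_{\cA}(r)=\P(\cA)\,d\,f(x)+o(1).
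\end{equation}

We show next that $(Z_n-Nz)/a_N$ is tight on $\cA$. For $w\ge0$ we have $(1-\cos w)+(w-\sin w)\ge c\min(w,w^2)$. So \eqref{eq:Psi} with $\theta=1$ implies that
\[
n\,\E[\min(\Xi_1/a_N,\ \Xi_1^2/a_N^2)]\le C.
\]
Household $i$ contributes between $0$ and $\Xi_i$ to $G_\bullet(t)$. Put $\tilde G(t)=(G_\bullet(t)-\E[G_\bullet(t)])/a_N$. Splitting the contributions at $a_N$ gives $\E|\tilde G(t)|\le C$, and the inequality $\re^{-w}-1+w\le\min(w,w^2)$ gives $\E[\re^{-\tilde G(t)}]\le C$. Both bounds are uniform in $t$.

Let $s_i=\tau+ia_N/N$ for $i\in\mathbb{Z}$, and let $l$ be a large fixed integer. By \eqref{eq:drift} and Markov's inequality,
\[
\P(T>s_l)\le\P(Q_\bullet(s_l)>0)\le C/l.
\]
If $i\ge l$ and $s_{-i}\ge t_0$, then on $[s_{-i-1},s_{-i}]$ the process $Q_\bullet$ is at least $G_\bullet(s_{-i-1})-Y_\bullet(s_{-i})$, whose mean is at least $(ci-1)a_N$. This variable is non-positive with probability at most $C\re^{-ci}+C/i^2$. Summing over $i$ gives $\P(t_0<T<s_{-l})\le C/l$. Tightness follows, because $R_\bullet$ is increasing and $R_\bullet(s_{\pm l})$ has mean $Nz+O(la_N)$ and variance $O(n)$.

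Let $\tilde q(r)=\P(\cA)(d/a_N)f((r-Nz)/a_N)$. By \eqref{eq:PA}, \eqref{eq:stableup} and tightness,
\[
\sum_r\bigl(\P(\cA,\,Z_n=r)-\tilde q(r)\bigr)^+\to0 .
\]
Stable densities have bounded variation, so $\sum_r\tilde q(r)=\P(\cA)+o(1)$. As in Scheff\'e's lemma, the sum of the negative parts therefore also tends to zero. Lemma \ref{lem:minor} allows $\cA$ to be replaced by $\cM$, which completes the proof.
\end{proof}

\section{Discussion}\label{sec:disc}

For the household model with $\mu_G<\infty$ and $R_*>1$, we have determined when the size of a major outbreak is asymptotically normal on the scale $\sqrt N$, and the exact order of the error when it is. Both answers depend only on the distribution of $X_G$. The approximation holds for individual probabilities, provided that the span $d$ is taken into account. Our results do not bear on the monotonicity theorems of \cite{BBN}, which concern the limits $\rho$ and $z$ themselves.

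The constants in Theorems \ref{thm:llt} and \ref{thm:rate} are not explicit, and we do not claim that they are uniform as $R_*\downarrow1$. When $\E[X_G^3]<\infty$, we expect $\sqrt N D_N$ to converge. Identifying the limit would require an Edgeworth expansion, including the shift in the mean caused by conditioning on a major outbreak. We have also kept to households of one size, and to global contacts made with replacement.

The ballot theorem was available because the pending global contacts form a single queue, which falls by at most one at each step. In multitype models with general mixing, such as that of \cite{BL01}, there is one queue for each type. It would be interesting to know whether a multivariate ballot theorem yields a local limit theorem in that setting.

\appendix

\section{Proofs of Lemmas \ref{lem:fourier}, \ref{lem:leading} and \ref{lem:stable}}\label{app}

We follow the classical Fourier proof of Gnedenko's local limit theorem (\cite{IL}, Chapter 4). An exponential tilt in the bounded coordinate $R(t)$ supplies the factor $\re^{-|x_1|}$. All bounds are uniform in $t\in I$, and $\xi=(\xi_1,\xi_2)=\bH(t)-\bmu(t)$.

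We show first that, for $|\eta|\le1$, $|\theta_1|\le\pi/d$ and $|\theta_2|\le\pi$,
\begin{equation}\label{eq:cf}
\bigl|\E[\re^{\eta\xi_1+\ri\theta\cdot\xi}]\bigr|\le\exp\bigl\{C\eta^2-c|\theta|^2-c(1-|\phi_G(\theta_2)|)\bigr\}.
\end{equation}
As $\xi_1$ is bounded and centred, $\E[\re^{\eta\xi_1}]\le\re^{C\eta^2}$. Let $\tilde\phi$ be the characteristic function of $\bH(t)$ under the law tilted by $\re^{\eta\xi_1}$.

For some integer $l$, this law gives mass at least $c$ to each of $(0,0)$, $(h,l)$ and $(h,l-1)$. These points arise when there is no hit, when each member is hit once, and when there is one further hit. If $d=1$, it also gives mass at least $c$ to a point $(h-1,l')$, which arises when all members but one are hit and none of them contacts the last. These points form a set $\mathcal{F}$ that generates $\mathbb{L}$, and
\[
1-|\tilde\phi(\theta)|^2\ge c\sum_{y\in\mathcal{F}}\bigl(1-\cos(\theta\cdot y)\bigr)\ge c|\theta|^2 .
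\]
The last step holds because, in the given range, the sum vanishes only at $\theta=0$, where its Hessian is positive definite.

On the event that each member is hit exactly once, the tilt is constant and $\bH(t)=(h,\Xi-h)$. So $1-|\tilde\phi(\theta)|\ge c(1-|\phi_G(\theta_2)|^h)\ge c(1-|\phi_G(\theta_2)|)$. Combining the two bounds proves \eqref{eq:cf}.

For a scale $a>0$ and $\varepsilon\in\{-1,0,1\}$, let
\[
v=\frac{(\theta_1-\ri\varepsilon)\xi_1}{\sqrt k}+\frac{\theta_2\xi_2}{a},\qquad\psi(\theta)=\E[\re^{\ri v}],\qquad x=\left(\frac{y_1-k\mu_1(t)}{\sqrt k},\frac{y_2-k\mu_2(t)}{a}\right).
\]
Fourier inversion on $\mathbb{L}$ gives
\begin{equation}\label{eq:inv}
\sqrt k\,a\,p_{k,t}(y)\,\re^{\varepsilon x_1}=\frac{d}{4\pi^2}\int_{\mathbb{D}}\re^{-\ri\theta\cdot x}\psi(\theta)^k\,\rd\theta,
\end{equation}
where $\mathbb{D}=\{|\theta_1|\le\pi\sqrt k/d,\ |\theta_2|\le\pi a\}$.

Write $e_s(w)=\re^{\ri w}-\sum_{l<s}(\ri w)^l/l!$. If the imaginary part of $w$ is bounded, then $|e_s(w)|\le C\min(|w|^{s-1},|w|^s)$ for $s=1,2,3$.

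When $\varepsilon=0$ we also write $v=v_0+v_1+\dots+v_h$. Here $v_j=\theta_2\chi_jX_{G,j}/a$ for $j\ge1$, where $\chi_j$ indicates that member $j$ is infected by time $t$, and
\[
v_0=\frac{\theta_1\xi_1}{\sqrt k}-\frac{\theta_2(Y(t)+\mu_2(t))}{a}.
\]
The indicator $\chi_j$ has mean $\nu(t)$ and is independent of $X_{G,j}$. The variables $Y(t)$, $X_{G,1},\dots,X_{G,h}$ are independent.

\begin{proof}[Proof of Lemma \ref{lem:fourier}]
Conditioning on the set of members that are hit shows that the entries of $\Sigma(t)$ are polynomials in $t$ and $\re^{-t}$. The matrix is positive definite because $\mathcal{F}$ does not lie on a line.

Take $a=\sqrt k$. Let $\zeta=(\theta_1-\ri\varepsilon,\theta_2)$, $q=\frac12\zeta^\top\Sigma(t)\zeta$, $\psi_0=\re^{-q/k}$ and $\langle\theta\rangle=1+|\theta|$. Let $\partial$ denote differentiation in $\theta_2$. For $j=0,1,2$,
\[
\partial^j\bigl[k(\psi-1)+q\bigr]=k\,\E\bigl[(\ri\xi_2/\sqrt k)^j\,e_{3-j}(v)\bigr].
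\]
This has modulus at most $C\langle\theta\rangle^3\E[\lambda_k(|\xi|)]\le C\langle\theta\rangle^3\Lambda_k$. On $\mathbb{D}$, direct calculation gives $|\partial^j[k(\psi_0-1)+q]|\le C\langle\theta\rangle^4/k$. Therefore, on $\mathbb{D}$,
\begin{align*}
k|\partial^j(\psi-\psi_0)|&\le C\Lambda_k\langle\theta\rangle^4\qquad(j=0,1,2),\\
k|\partial^j\psi|+k|\partial^j\psi_0|&\le C\langle\theta\rangle^4\qquad\quad\ (j=1,2).
\end{align*}
By \eqref{eq:cf} and positive definiteness, $|\psi|$ and $|\psi_0|$ are at most $\exp\{(C-c|\theta|^2)/k\}$. So $|\psi^l-\psi_0^l|\le C\Lambda_k\langle\theta\rangle^4\re^{-c|\theta|^2}$ for $k-2\le l\le k$. Using $\partial^2\psi^k=k\psi^{k-1}\partial^2\psi+k(k-1)\psi^{k-2}(\partial\psi)^2$, we obtain
\[
|(1-\partial^2)(\psi^k-\psi_0^k)|\le C\Lambda_k\langle\theta\rangle^{12}\re^{-c|\theta|^2}\qquad(\theta\in\mathbb{D}).
\]

Replacing $\psi^k$ by $(1-\partial^2)\psi^k$ in \eqref{eq:inv} multiplies the left-hand side by $1+x_2^2$. The same integral with $\psi_0$ in place of $\psi$, taken over $\mathbb{R}^2$, equals $d\varphi_t(x)\re^{\varepsilon x_1}(1+x_2^2)$, and the part outside $\mathbb{D}$ is $O(\re^{-ck})$. Subtracting, and taking $\varepsilon$ to be the sign of $x_1$, proves the lemma.
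\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leading}]
Keep the above notation, with $\varepsilon=0$. Expanding $\psi^k$ to first order about $\psi_0$ and using the same bounds gives
\[
\psi^k=\re^{-q}\bigl(1+k\E[e_3(v)]\bigr)+O\bigl((\Lambda_k^2+k^{-1})\langle\theta\rangle^8\re^{-c|\theta|^2}\bigr)\qquad(\theta\in\mathbb{D}).
\]
For real $w$ and $w'$,
\[
|e_3(w+w')-e_3(w)-e_3(w')|=|(\re^{\ri w}-1)(\re^{\ri w'}-1)+ww'|\le|ww'|(|w|+|w'|).
\]
Apply this repeatedly to $v=v_0+\dots+v_h$. No $X_{G,j}$ appears in the error terms to a power above two, and $\E|e_3(v_0)|\le C|\theta|^3k^{-3/2}$. Hence
\[
k\E[e_3(v)]=kh\nu(t)\,\E[e_3(\theta_2X_G/\sqrt k)]+O(\langle\theta\rangle^3k^{-1/2}).
\]
Also
\[
\int_{\mathbb{R}^2}\re^{\ri\theta\cdot x}\ell_{k,t}(x)\,\rd x=\re^{-q}\,kh\nu(t)\,\E[e_3(\theta_2X_G/\sqrt k)],
\]
so \eqref{eq:inv} gives the expansion. The last expression and its derivatives in $t$ and $\log k$ are bounded by $C\Lambda_k\re^{-c|\theta|^2}$. Inverting it gives the bounds on the derivatives of $\ell_{k,t}$.
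\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stable}]
(a) Take $a=\sqrt k$, and let $\varepsilon$ be the sign of $x_1$. Let $X_G'$ be an independent copy of $X_G$. For $\theta_2\ne0$, Fatou's lemma gives
\[
k\bigl(1-|\phi_G(\theta_2/\sqrt k)|^2\bigr)=k\,\E\bigl[1-\cos(\theta_2(X_G-X_G')/\sqrt k)\bigr]\to\infty .
\]
The claim follows from \eqref{eq:cf}, \eqref{eq:inv} and dominated convergence.

(b) Take $a=a_N$. The sequence $N(1-|\phi_G(1/a_N)|)$ has a positive limit, and $\alpha>1$. So by Potter's bound for regularly varying functions, there is $\delta>0$ such that $N(1-|\phi_G(\theta_2/a_N)|)\ge c|\theta_2|$ for $1\le|\theta_2|\le\delta a_N$. For $|\theta_2|>\delta a_N$ we have $k\theta_2^2/a_N^2\ge c|\theta_2|$, since $a_N=o(N)$. By \eqref{eq:cf},
\[
|\psi(\theta)|^k\le C\exp(-c\theta_1^2-c|\theta_2|)\qquad(\theta\in\mathbb{D}),
\]
and \eqref{eq:inv} gives the first assertion.

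For the second, take $\varepsilon=0$ and fix $\theta$. For real $w$ and $w'$, $|e_2(w+w')-e_2(w)-e_2(w')|\le|ww'|$. Hence
\[
k(\psi-1)=k\E[e_2(v)]=k\sum_{j=0}^h\E[e_2(v_j)]+O(\sqrt k/a_N).
\]
By \eqref{eq:Psi}, this tends to $-\frac12\theta_1^2\var(R(t))+\nu(t)\Psi(\theta_2)$, uniformly in $t$. So $\psi^k$ converges to the characteristic function of the density $\varphi_t^R(x_1)f_t(x_2)$. Dominated convergence in \eqref{eq:inv} completes the proof.
\end{proof}

\end{document}
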